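# Sharp rates in the functional central limit theorem for deep random neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanin proved that a deep fully connected network with general i.i.d. weights converges weakly, as a random continuous function, to a Gaussian process. We determine the optimal exponent in the rate of this convergence. Let $n$ be the smallest hidden width, $d$ the dimension of the input set, and $s$ the smoothness of the activation: $s=1$ under Hanin's hypotheses and $s=3/2$ for ReLU. In the supremum norm, the Lévy–Prokhorov distance and all Wasserstein distances are at most $n^{-\min(1/2,\,s/d)+o(1)}$, at every depth. Matching lower bounds show that the exponent is optimal. In particular, ReLU networks of equal widths, with Gaussian or uniform weights and non-degenerate biases, converge on a ball of dimension $d\ge3$ at the rate $n^{-3/(2d)+o(1)}$. The main tool is a dimension-free Gaussian coupling for sums of independent vectors.

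## 1. Introduction

### 1.1 Setting

Fix integers $L,n_0,n_{L+1}\ge1$ and constants $C_W>0$, $C_b\ge0$. Let $\mu$ be a law on $\mathbb R$ with mean $0$, variance $1$ and all moments finite. The network with hidden widths $n_1,\dots,n_L$ is
$$z^{(1)}(x)=W^{(1)}x+b^{(1)},\qquad z^{(\ell+1)}(x)=W^{(\ell+1)}\sigma(z^{(\ell)}(x))+b^{(\ell+1)}\quad(1\le\ell\le L).$$
Here $W^{(\ell)}_{ij}=(C_W/n_{\ell-1})^{1/2}w^{(\ell)}_{ij}$, and the variables $w^{(\ell)}_{ij}\sim\mu$ and $b^{(\ell)}_i\sim\mathcal N(0,C_b)$ are all independent. Put
$$n=\min(n_1,\dots,n_L).$$

Let $G^{(1)}$ have the law of the scalar field $z^{(1)}_1$. Let $G^{(\ell+1)}$ be the continuous centred Gaussian field with covariance
$$C_b+C_W\,\mathbb E\big[\sigma(G^{(\ell)}(x))\,\sigma(G^{(\ell)}(y))\big].$$
Let $\mathbf G$ consist of $n_{L+1}$ independent copies of $G^{(L+1)}$.

Let $T\subset\mathbb R^{n_0}$ be compact. Hanin [1, Theorem 1.2] proved that if $\sigma$ is absolutely continuous with polynomially bounded derivative, then $z^{(L+1)}\to\mathbf G$ weakly in $C(T,\mathbb R^{n_{L+1}})$ as $n\to\infty$. His theorem gives no rate.

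We write $\pi$ for the Lévy–Prokhorov distance between these two laws; this distance metrizes weak convergence. We also write
$$\mathcal W_p=\inf_{\text{couplings}}\Big(\mathbb E\sup_{x\in T}|z^{(L+1)}(x)-\mathbf G(x)|^p\Big)^{1/p}.$$

### 1.2 Previous results

To my knowledge, the best functional rates are the following.

* **General weights.** Balasubramanian, Goldstein, Ross and Salim [2] bound $\mathcal W_1$ on the sphere for Lipschitz $\sigma$. For $L=1$ the rate is $n^{-1/(8n_0-2)+\varepsilon}$ (see [4, Table 1]). For $L\ge2$ and equal widths, their bound does not tend to zero.
* **Gaussian weights, any depth.** Under non-degeneracy assumptions, Favaro, Hanin, Marinucci, Nourdin and Peccati [3] obtain the Wasserstein rate $n^{-1/8}$ in Sobolev norms and, for smooth $\sigma$, in $C^k$ norms. They obtain $n^{-1/2}$ in a weaker metric defined by smooth test functions.
* **One hidden layer.** Wiederhold, Ayday and Ghoshdastidar [4] prove $\mathcal W_2=O(n^{-1/2})$ for Gaussian weights and polynomial $\sigma$. Earlier results on the sphere, for specific weight laws, are in [5, 6, 7]. In particular, Klukowski [6] obtains Wasserstein rates in $L^2$: $n^{-1/2}$ for polynomials, the same up to logarithms for erf, and a dimension-dependent power for ReLU.

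More is known when $T$ is finite.

* For Gaussian weights the rate is at most $n^{-1/2}$ [8], and $n^{-1}$ under non-degeneracy [3, 9, 10].
* For general weights, Balasubramanian and Ross [11] obtain $\mathcal W_1\le Cn^{-6^{-L}+\varepsilon}$ without non-degeneracy assumptions.
* Under such assumptions, Celli [12] obtains $n^{-1/2}$ in convex distance, and in $\mathcal W_1$ at one input. Giovagnini, Kotitsas and Romito [13] obtain a slower rate in $\mathcal W_2$ for regular activations.

### 1.3 New results

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Fix an integer $d\geq 1$ and a smooth map $\Phi:\mathbb T^d\to\mathbb R^{n_0}$ with $T\subset\Phi(\mathbb T^d)$. One can always take $d=n_0$ and
$$\Phi(u)=R(\sin u_1,\dots,\sin u_d),\qquad T\subset(-R,R)^d. \tag{1}$$
For a sphere, spherical coordinates give $d=n_0-1$. For a finite set one can take $d=1$.

We use the following hypotheses on the activation.

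* **$(A_r)$, for an integer $r\ge1$.** The function $\sigma$ is $C^{r-1}$, and $\sigma^{(r-1)}$ is locally absolutely continuous with polynomially bounded derivative.
* **$(A_{3/2})$.** We have $\sigma(t)=\sigma_0(t)+\sum_{i=1}^Jc_i|t-a_i|$, where $\sigma_0$ satisfies $(A_2)$. Moreover, the variables $G^{(\ell)}(\Phi(u))$, for $u\in\mathbb T^d$ and $\ell\le L$, have uniformly bounded densities.

Hypothesis $(A_1)$ is exactly Hanin's. The activations tanh, GELU and softplus satisfy every $(A_r)$.

The density condition in $(A_{3/2})$ is automatic if $C_b>0$. For ReLU with $C_b=0$, it holds if $\mu$ has a bounded density and $\Phi$ does not vanish. Indeed, the first layer then has uniformly bounded densities, and the later layers are Gaussian with continuous positive variance.

**Theorem 1 (upper bound).** *Assume $(A_s)$ for some $s\in\{1,\frac32,2,3,\dots\}$, and put*
$$\gamma=\min\Big(\frac12,\frac sd\Big).$$
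*For all $1\le p<\infty$ and $\varepsilon>0$ there is a constant $C$, independent of $n_1,\dots,n_L$, such that*
$$\mathcal W_p+\pi\le C\,n^{-\gamma+\varepsilon}.$$
*If $\sigma$ satisfies every $(A_r)$ and $T$ is a closed ball, then the bound $Cn^{-1/2+\varepsilon}$ also holds for the Wasserstein distances in each $C^k(T)$ norm.*

**Theorem 2 (lower bounds).** *Let $L\ge1$ and $\varepsilon>0$.*

*(a) Suppose that $T$ contains a ball $\mathsf B$, that $d=n_0$ and $C_b>0$, and that $\mu$ is symmetric with a bounded density. Let either $\sigma(t)=\max(t,0)$ and $s=3/2$, or*
$$\sigma(t)=t+\sum_{j\ge1}j^{-2}2^{-sj}\cos(2^jt),\qquad s\in\{1,2,\dots\}. \tag{2}$$
*Then $(A_s)$ holds, and for all sufficiently large $n_1$ and all $n_2,\dots,n_L$,*
$$\min(\mathcal W_1,\pi)\ge n_1^{-s/d-\varepsilon}.$$
*This remains true if the supremum norm is replaced by the $L^2(\mathsf B)$ norm.*

*(b) Assume $(A_1)$, $\int t^3\,d\mu\ne0$, and $\mathbb E\,\sigma(G^{(L)}(x))^3\ne0$ for some $x\in T$. Then $\min(\mathcal W_1,\pi)\ge n_L^{-1/2-\varepsilon}$ for all sufficiently large $n$.*

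Part (b) applies to any positive activation, such as softplus. So the exponent $\gamma$ is optimal for each class $(A_s)$, in every dimension and at every depth. We record four consequences.

1. Under Hanin's hypotheses alone, the rate is at most $n^{-\min(1/2,\,1/n_0)+o(1)}$. No better exponent holds in that generality.
2. For ReLU in the setting of Theorem 2(a), with $n_0\ge3$ and equal widths,
$$\mathcal W_p=n^{-3/(2n_0)+o(1)},\qquad \pi=n^{-3/(2n_0)+o(1)}.$$
In particular, the exponent $1/8$, which the informal overview in [3] also mentions for ReLU, cannot hold in this setting when $n_0\ge13$.
3. For smooth activations, the exponent $1/8$ of [3] improves to $1/2-\varepsilon$. Neither Gaussian weights nor non-degeneracy is needed.
4. For finite $T$ and weights with all moments, the exponent $6^{-L}-\varepsilon$ of [11] improves to $1/2-\varepsilon$, in every $\mathcal W_p$.

The theorems determine exponents only. Theorem 1 does not improve the special cases above in which $n^{-1/2}$ or $n^{-1}$ is already known. For symmetric weights and $d<2s$, I do not decide whether the true exponent exceeds $1/2$.

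The main tool is the following coupling. Here and below, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

**Theorem 3 (dimension-free coupling).** *Let $H$ be a finite-dimensional Euclidean space and $\rho>0$. Let $(\xi_i,\eta_i)$, $1\le i\le N$, be independent pairs, with $\xi_i\in H$ and $\eta_i$ in a Polish space, such that*
$$|\xi_i|\le\rho,\qquad\mathbb E[\xi_i\mid\eta_i]=0.$$
*Put $S=\sum_i\xi_i$ and $\Sigma=\operatorname{Cov}(S)$. On an extension of the probability space there is $Z\sim\mathcal N(0,\Sigma)$, independent of $\eta=(\eta_1,\dots,\eta_N)$, such that*
$$\|\langle f,S-Z\rangle\|_p\le C\,p\,\rho\log(N+1)\,|f|\qquad\text{for all }f\in H,\ p\ge2.$$
*The constant $C$ is absolute.*

Control in every direction is what gives access to the supremum norm. Independence from $\eta$ lets us pass from one layer to the next without degrading the exponent.

**Sources of ideas.** Summing Theorem 3 over an orthonormal basis recovers Zhai's Wasserstein bound [14] up to a constant. The construction is a variant of the martingale embedding of Eldan, Mikulincer and Zhai [15], in the filtering form of stochastic localization [16]. Estimating a Gaussian-smoothed score by exchangeable pairs follows Bonis [17] and Fang and Koike [18]. We add an Euler–Maclaurin expansion, which makes every term except a negligible remainder a centred sum. Ruan [19] recently proved a related coordinatewise Wasserstein central limit theorem by stochastic localization. Coupling a network layer by layer follows Basteri and Trevisan [8].

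### 1.4 Standard inequalities

Let $p\ge2$. For independent $V_j$ in a Hilbert space, symmetrization and the Khintchine–Kahane inequality give, with an absolute constant $C$,
$$\Big\|\sum_j(V_j-\mathbb EV_j)\Big\|_p\le C\sqrt p\,\Big\|\Big(\sum_j|V_j|^2\Big)^{1/2}\Big\|_p. \tag{3}$$

Suppose that $w_1,\dots,w_N$ are real, i.i.d. and centred. Suppose they are independent of Hilbert-valued $X_1,\dots,X_N$, which may depend on each other. Conditioning in (3) and applying Minkowski's inequality gives
$$\Big\|N^{-1/2}\sum_jw_jX_j\Big\|_p\le C_p\|w_1\|_p\max_j\|X_j\|_p. \tag{4}$$

For real i.i.d. centred $V_j$, Rosenthal's inequality states that
$$\Big\|N^{-1/2}\sum_{j\le N}V_j\Big\|_p\le C_p\big(\|V_1\|_2+N^{1/p-1/2}\|V_1\|_p\big). \tag{5}$$

In Section 2 all constants are absolute. Afterwards they may depend on the fixed data and on the exponents under discussion, but never on the hidden widths.

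## 2. Proof of Theorem 3

### Step 1: the construction

Let $B$ be a standard Brownian motion in $H$, independent of everything else. Put
$$Y_t=tS+B_t,\qquad \bar S_t=\mathbb E[S\mid\mathcal F_t],$$
where $\mathcal F_t$ is generated by $\eta$ and $(Y_v)_{v\le t}$.

The bridge $Y_v-\frac vtY_t=B_v-\frac vtB_t$, $v\le t$, is independent of $(\eta,S,B_t)$. Hence $\bar S_t=\mathbb E[S\mid\eta,Y_t]$. By Bayes' formula, $\bar S_t$ is the mean of the conditional law of $S$ given $\eta$, tilted by $\exp(\langle x,Y_t\rangle-t|x|^2/2)$. It is therefore bounded and continuous in $t$.

Consider the innovation process
$$\hat B_t=Y_t-\int_0^t\bar S_v\,dv.$$
For $v\le t$ we have $\mathbb E[Y_t-Y_v\mid\mathcal F_v]=(t-v)\bar S_v$ and $\mathbb E[\bar S_t\mid\mathcal F_v]=\bar S_v$. So $\hat B$ is a continuous martingale with quadratic variation $tI$. By Lévy's characterization it is an $(\mathcal F_t)$-Brownian motion. In particular it is independent of $\eta$.

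Let $A_t=\Sigma(I+t\Sigma)^{-1}$. Then $\frac d{dt}A_t=-A_t^2$ and $\int_t^\infty A_v^2\,dv=A_t$. Define
$$Z=\int_0^\infty A_t\,d\hat B_t.$$
This vector has law $\mathcal N(0,\Sigma)$ and is independent of $\eta$.

Put $e_t=\bar S_t-A_tY_t$. The product rule gives $d(A_tY_t)=A_te_t\,dt+A_t\,d\hat B_t$. So for every $\tau>0$,
$$S-Z=(S-A_\tau Y_\tau)+\int_0^\tau A_te_t\,dt-\int_\tau^\infty A_t\,d\hat B_t. \tag{6}$$

Fix $p\ge2$. Let $m$ be the smallest even integer with $m\ge\log_2(N+1)$, and choose $\tau$ by
$$\tau^{-1/2}=4(m+1)\sqrt p\,\rho.$$

### Step 2: the two outer terms of (6)

Fix a unit vector $f$ and $0<t\le\tau$. Put $\theta=(I+t\Sigma)^{-1}f$ and $a_i=\langle\theta,\xi_i\rangle$. Then
$$\langle f,S-A_tY_t\rangle=\sum_ia_i-\langle\Sigma\theta,B_t\rangle. \tag{7}$$
The spectral theorem gives
$$|\theta|\le1,\qquad|\Sigma\theta|\le\frac1t,\qquad\sum_i\mathbb Ea_i^2=\langle\Sigma\theta,\theta\rangle\le\frac1{4t}.$$
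We have $pt\,a_i^2\le1$, and $e^x\le1+2x$ on $[0,1]$. By independence, $\mathbb E\exp(pt\sum_ia_i^2)\le e^{p/2}$. Consequently
$$\Big\|\Big(\sum_ia_i^2\Big)^{1/2}\Big\|_p\le2t^{-1/2}. \tag{8}$$

By (3), (7) and (8), $\|\langle f,S-A_\tau Y_\tau\rangle\|_p\le C\sqrt{p/\tau}$. The last term of (6), paired with $f$, is Gaussian with variance $\langle A_\tau f,f\rangle\le1/\tau$. So the two outer terms contribute at most
$$C\sqrt{p/\tau}\le Cp\rho\log(N+1). \tag{9}$$

### Step 3: the key estimate

We claim that
$$\|\langle f,e_t\rangle\|_p\le Cp\rho\qquad(|f|=1,\ 0<t\le\tau). \tag{10}$$

Put $g=B_t/\sqrt t$ and $U=Y_t/\sqrt t=\sqrt t\,S+g$. Then $e_t=\mathbb E[S-A_tY_t\mid\eta,U]$. By duality and (7), it suffices to bound
$$\mathbb E\Big[\Psi\Big(\sum_ia_i-\sqrt t\,\langle\Sigma\theta,g\rangle\Big)\Big] \tag{11}$$
for $\Psi=\psi(\eta,U)$, where $\psi$ is bounded and measurable and $\|\Psi\|_{p/(p-1)}\le1$.

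Let $\xi_i'$ be a conditionally independent copy of $\xi_i$ given $\eta_i$. We take the triples $(\eta_i,\xi_i,\xi_i')$ independent of each other and of $g$. Put
$$\delta_i=\langle\theta,\xi_i'-\xi_i\rangle,\qquad h_i=\sqrt t\,(\xi_i'-\xi_i),\qquad E_i(u)=\exp\big(u\langle h_i,g\rangle-\tfrac12u^2|h_i|^2\big).$$
With $\mathbb E_g$ denoting integration in $g$ alone, define
$$F_i(u)=\mathbb E_g\,\psi(\eta,\sqrt t\,S+uh_i+g)=\mathbb E_g[\Psi E_i(u)].$$
This function is smooth in $u$, and $F_i^{(k)}(u)=\mathbb E_g[\Psi E_i^{(k)}(u)]$.

*Exchangeability.* Swapping $\xi_i$ and $\xi_i'$ preserves the joint law. It sends $\delta_i$ to $-\delta_i$ and $F_i(u)$ to $F_i(1-u)$. Therefore
$$\mathbb E[\delta_iF_i^{(k)}(1)]=(-1)^{k+1}\,\mathbb E[\delta_iF_i^{(k)}(0)]\qquad(k\ge0). \tag{12}$$
Also $\mathbb E[\delta_iF_i(0)]=-\mathbb E[a_i\Psi]$, because $\xi_i'$ is centred given $(\eta,\xi_1,\dots,\xi_N,g)$.

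*Expansion.* Let $P_k$ be the $k$-th Bernoulli polynomial divided by $k!$, so that $|P_k|\le1$ on $[0,1]$. The Euler–Maclaurin formula reads
$$F(1)-F(0)=\frac{F'(0)+F'(1)}2-\sum_{k=2,4,\dots,m}P_k(0)\big(F^{(k)}(1)-F^{(k)}(0)\big)+\int_0^1P_m(u)F^{(m+1)}(u)\,du.$$
Apply it to $F_i$, multiply by $\delta_i/2$, take expectations and use (12). Writing $V_{ik}=\delta_iE_i^{(k)}(0)$, we obtain
$$\mathbb E[a_i\Psi]=\mathbb E\Big[\Psi\Big(\tfrac12V_{i1}+\sum_{k=2,4,\dots,m}P_k(0)V_{ik}+\tfrac12\delta_i\int_0^1P_m(u)E_i^{(m+1)}(u)\,du\Big)\Big].$$

For even $k$, the quantity $E_i^{(k)}(0)$ is even in $h_i$. So $V_{ik}$ changes sign under the swap, and $\mathbb E[V_{ik}\mid g]=0$. For $k=1$ we have $V_{i1}=\delta_i\langle h_i,g\rangle$ and $\operatorname{Cov}(\xi_i'-\xi_i)=2\operatorname{Cov}(\xi_i)$. Hence
$$\tfrac12\sum_i\mathbb E[V_{i1}\mid g]=\sqrt t\,\langle\Sigma\theta,g\rangle.$$
Thus (11) equals
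$$\mathbb E\Big[\Psi\Big(\tfrac12M_1+\sum_{k=2,4,\dots,m}P_k(0)M_k+R\Big)\Big], \tag{13}$$
where
$$M_k=\sum_i\big(V_{ik}-\mathbb E[V_{ik}\mid g]\big),\qquad R=\tfrac12\sum_i\delta_i\int_0^1P_m(u)E_i^{(m+1)}(u)\,du.$$

*Bounds.* Put $\lambda=2\rho\sqrt{pt}$. Then $p|h_i|^2\le\lambda^2$ and $(m+1)\lambda\le\frac12$. For complex $\zeta$, a direct computation gives
$$(\mathbb E_g|E_i(\zeta)|^p)^{1/p}=\exp\Big(\tfrac12|h_i|^2\big((p-1)(\operatorname{Re}\zeta)^2+(\operatorname{Im}\zeta)^2\big)\Big)\le e^{\lambda^2|\zeta|^2/2}.$$
Apply Cauchy's formula on the circle of radius $1/\lambda$ about $u\in[0,1]$, on which $|\zeta|\le2/\lambda$. Since $k!\le k^{k-1}$, this gives
$$(\mathbb E_g|E_i^{(k)}(u)|^p)^{1/p}\le e^2k!\,\lambda^k\le e^2\lambda\,2^{1-k}\qquad(1\le k\le m+1). \tag{14}$$

Given $g$, the variables $V_{1k},\dots,V_{Nk}$ are independent. We apply (3) given $g$, then Minkowski's inequality in $g$ together with (14), and finally (8):
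$$\|M_k\|_p\le C\sqrt p\,\Big\|\Big(\sum_iV_{ik}^2\Big)^{1/2}\Big\|_p\le C\sqrt p\,\lambda2^{-k}\Big\|\Big(\sum_i\delta_i^2\Big)^{1/2}\Big\|_p\le Cp\rho\,2^{-k}.$$
Similarly, (14), Cauchy–Schwarz and (8) give
$$\|R\|_p\le C\lambda2^{-m}\Big\|\sum_i|\delta_i|\Big\|_p\le C\lambda2^{-m}\sqrt{N/t}\le C\sqrt p\,\rho.$$
Hölder's inequality in (13) now proves (10).

### Step 4: conclusion

We have $\|\Sigma\|_{\rm op}\le N\rho^2$ and $\tau\rho^2\le1$. By (10), the middle term of (6), paired with $f$, has $L^p$ norm at most
$$Cp\rho\int_0^\tau\|A_t\|_{\rm op}\,dt=Cp\rho\log(1+\tau\|\Sigma\|_{\rm op})\le Cp\rho\log(N+1).$$
Together with (9), this proves the theorem. The vector $Z$ depends on neither $p$ nor $f$. ∎

## 3. Regularity of the fields

Every hypothesis $(A_s)$ implies $(A_1)$. Hence, for some $K$,
$$|\sigma(a)-\sigma(b)|\le C(1+|a|+|b|)^K|a-b|. \tag{15}$$

**Lemma 4.** *On each ball of $\mathbb R^{n_0}$, the $C^{1/2}$ norms of $z_i^{(\ell)}$ and $G^{(\ell)}$ have all moments bounded uniformly in the widths. If $\sigma$ satisfies every $(A_r)$, the same holds for each $C^k$ norm of $z_i^{(\ell)}$.*

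*Proof.* Use induction on $\ell$, with (4), (15) and Hölder's inequality. For all $p$, and for $x,y$ in a ball, this gives
$$\|z_i^{(\ell)}(x)\|_p\le C_p,\qquad\|z_i^{(\ell)}(x)-z_i^{(\ell)}(y)\|_p\le C_p|x-y|.$$
The same induction works for $G^{(\ell)}$, with the equivalence of Gaussian moments in place of (4). Kolmogorov's continuity criterion gives the first claim.

For smooth $\sigma$, the chain rule and the same induction bound all moments of each derivative $\partial^\nu z_i^{(\ell)}(x)$, locally uniformly in $x$. Sobolev embedding gives the second claim. ∎

In the rest of this section and in Section 4, we compose all fields with $\Phi$ and regard them as functions on $\mathbb T^d$. We write
$$\|f\|_{H^\alpha}^2=\sum_{k\in\mathbb Z^d}(1+|k|^2)^\alpha|\hat f(k)|^2,\qquad\Delta_h^2f(u)=f(u+h)-2f(u)+f(u-h),$$
and $\|f\|_\infty$ for the supremum norm.

Fix a smooth even function $\varphi:\mathbb R^d\to[0,1]$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For $M\ge1$, let $\Pi_M$ be the Fourier multiplier $\varphi(k/M)$. Then
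$$\Pi_Mf(u)=\int_{\mathbb R^d}\kappa(v)f(u-v/M)\,dv.$$
Here $\kappa$ is an even Schwartz function with integral $1$ whose higher moments vanish. By Taylor's formula,
$$\|\Pi_Mf\|_\infty\le C\|f\|_\infty,\qquad\|f-\Pi_Mf\|_\infty\le CM^{-\beta}\|f\|_{C^\beta}. \tag{16}$$

Call a random continuous function $\phi$ on $\mathbb T^d$ **$s$-regular** if, for every $0<\alpha<s$, both $\|\phi\|_\infty$ and $\|\phi\|_{H^\alpha}$ have all moments finite, and
$$\sup_u\|\phi(u)-\Pi_M\phi(u)\|_2\le C_\alpha M^{-\alpha}\qquad(M\ge1). \tag{17}$$
Linear combinations of $s$-regular fields are $s$-regular.

The next lemma is a weak form of a theorem of Bourdaud and Meyer [20]. We include a proof.

**Lemma 5.** *If $1<\beta<3/2$ and $0<\alpha<\beta$, then $\|\,|f|\,\|_{H^\alpha}\le C\|f\|_{C^\beta}$ for all real $f\in C^\beta(\mathbb T^d)$.*

*Proof.* Assume $\|f\|_{C^\beta}\le1$. First let $d=1$ and $0<h\le1$. If $f$ has no zero in $[u-h,u+h]$, then $|\Delta_h^2|f|(u)|\le Ch^\beta$. If it has a zero $v$ there, then $|\Delta_h^2|f|(u)|\le C(h|f'(v)|+h^\beta)$.

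Let $\mathcal Z$ be the set of zeros $v$ in one period with $|f'(v)|>h^{\beta-1}$. These zeros are isolated. Let $l_v$ be the distance from $v$ to the next zero on its right, so that $\sum_{v\in\mathcal Z}l_v\le2\pi$. Rolle's theorem gives $|f'(v)|\le l_v^{\beta-1}$. Hence $l_v>h$, and since $2\beta<3$ we get $|f'(v)|^2\le l_vh^{2\beta-3}$. Therefore
$$\|\Delta_h^2|f|\|_{L^2}^2\le Ch^{2\beta}+Ch^3\sum_{v\in\mathcal Z}|f'(v)|^2\le Ch^{2\beta}.$$

For general $d$, apply this along lines parallel to the $j$-th axis, with $h=2^{-m}$. By Parseval's identity, the squared Fourier coefficients of $|f|$ with $2^m\le|k_j|<2^{m+1}$ sum to at most $C2^{-2m\beta}$. Group the frequencies according to their largest coordinate and sum over $m$ and $j$. ∎

**Lemma 6.** *Assume $(A_s)$. For $\ell\le L+1$ and $\beta<s$, the norm $\|G^{(\ell)}\|_{C^\beta}$ has all moments finite. For $\ell\le L$, the field $\sigma(G^{(\ell)})$ is $s$-regular.*

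*Proof.* The first statement is clear for $\ell=1$. Suppose it holds for $G=G^{(\ell)}$, where $\ell\le L$. We show that $\phi=\sigma(G)$ is $s$-regular, and then that the first statement holds for $\ell+1$.

*Integer $s$.* Let $s-1<\beta<s$. The functions $\sigma,\dots,\sigma^{(s-1)}$ are locally Lipschitz with polynomially growing constants. The chain rule gives $\|\sigma(G)\|_{C^\beta}\le C(1+\|G\|_{C^\beta})^K$ for some $K$. Now use (16) and the embedding $C^\beta\subset H^\alpha$ for $\alpha<\beta$.

*The case $s=3/2$.* The previous argument, with $1<\beta<3/2$, handles $\sigma_0(G)$. It remains to treat $\phi=|G-a|$. Lemma 5 bounds its Sobolev norms, so only (17) is left.

Let $\Lambda=C\|G\|_{C^\beta}$, with $C$ chosen so that $\Lambda$ dominates the Lipschitz constant of $G$. We always have $|\Delta_h^2\phi(u)|\le2\Lambda|h|$. If $|G(u)-a|>\Lambda|h|$, then $G-a$ has the same sign at $u$ and $u\pm h$, so $|\Delta_h^2\phi(u)|\le C\Lambda|h|^\beta$.

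Put $\delta=1-2\beta/3>0$. For $0<|h|\le1$, the density bound and the moments of $\Lambda$ give
$$\begin{aligned}\mathbb E|\Delta_h^2\phi(u)|^2&\le C|h|^{2\beta}+4|h|^{2-2\delta}\,\mathbb P\big(|G(u)-a|\le|h|^{1-\delta}\big)+4|h|^2\,\mathbb E\big[\Lambda^2;\ \Lambda>|h|^{-\delta}\big]\\&\le C|h|^{2\beta}.\end{aligned}$$
The final bound is trivial for $|h|>1$. Since $\kappa$ is even,
$$\Pi_M\phi(u)-\phi(u)=\tfrac12\int\kappa(v)\,\Delta^2_{v/M}\phi(u)\,dv,$$
and (17) follows.

*The next layer.* The operator $I-\Pi_M$ annihilates constants. Hence
$$\mathbb E|(I-\Pi_M)G^{(\ell+1)}(u)|^2=C_W\,\mathbb E|(I-\Pi_M)\sigma(G)(u)|^2\le CM^{-2\alpha}\qquad(\alpha<s).$$
Write $G^{(\ell+1)}=\sum_{j\ge0}D_j$, where $D_0=\Pi_1G^{(\ell+1)}$ and $D_j=(\Pi_{2^j}-\Pi_{2^{j-1}})G^{(\ell+1)}$ for $j\ge1$. Gaussianity and Fubini's theorem give $\big\|\|D_j\|_{L^p}\big\|_p\le C2^{-j\alpha}$. The Bernstein–Nikolskii inequality for trigonometric polynomials gives
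$$\|D_j\|_{C^\beta}\le C2^{j(\beta+d/p)}\|D_j\|_{L^p}.$$
For large $p$ we can choose $\alpha$ with $\beta+d/p<\alpha<s$. Summing over $j$ completes the induction. ∎

## 4. Proof of Theorem 1

### 4.1 One layer

**Proposition 7.** *Let $\phi$ be $s$-regular, and let $\Gamma$ be a continuous centred Gaussian field with covariance $\mathbb E\phi(u)\phi(v)$. Let $\phi_1,\dots,\phi_N$ be copies of $\phi$ and let $w_1,\dots,w_N\sim\mu$, all independent. Put $S=N^{-1/2}\sum_jw_j\phi_j$.*

*For each $\varepsilon>0$, the field $\Gamma$ can be coupled with these variables so that it is independent of $(\phi_1,\dots,\phi_N)$ and*
$$\sup_u\|S(u)-\Gamma(u)\|_p\le C_{p,\varepsilon}N^{-\gamma+\varepsilon}\qquad\text{for every }p<\infty.$$

*Proof.* Fix $0<\delta<\min(\gamma,\varepsilon/3)$ and put
$$\alpha=d(\gamma-\delta),\qquad M=N^{1/d}.$$
Then $0<\alpha<\min(s,d/2)$ and $M^{-\alpha}=N^{-\gamma+\delta}$. It suffices to treat $p\ge1/\delta$.

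*High frequencies.* By (5), (16) and (17),
$$\sup_u\|(I-\Pi_M)S(u)\|_p\le C(M^{-\alpha}+N^{1/p-1/2})\le CN^{-\gamma+\delta}. \tag{18}$$
The same bound holds for $\Gamma$, by (17) and Gaussianity.

*Truncation.* Let $H$ be the space of real trigonometric polynomials with frequencies $|k|\le2M$, with the $H^\alpha$ inner product. Define
$$w_j'=w_j\mathbf 1_{\{|w_j|\le N^\delta\}}-\mathbb E\big[w_j\mathbf 1_{\{|w_j|\le N^\delta\}}\big],$$
$$X_j'=w_j'\,\mathbf 1_{\{\|\phi_j\|_{H^\alpha}\le N^\delta\}}\Pi_M\phi_j,\qquad X_j''=w_j\Pi_M\phi_j-X_j'.$$
Both $X_j'$ and $X_j''$ are centred given $\phi_j$, and $\|X_j'\|_{H^\alpha}\le2N^{2\delta}$.

The variables $w_j$, $\|\phi_j\|_{H^\alpha}$ and $\|\phi_j\|_\infty$ have all moments. So Markov's and Hölder's inequalities give
$$\sup_u\|X_j''(u)\|_p\le C/N. \tag{19}$$
Write $\Pi_MS=S'+S''$, where $S'=N^{-1/2}\sum_jX_j'$ and $S''=N^{-1/2}\sum_jX_j''$. By (5) and (19), $\sup_u\|S''(u)\|_p\le C/N$.

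*Low frequencies.* Since $\alpha<d/2$, evaluation at a point is a linear functional on $H$ of norm at most
$$\Big(\sum_{|k|\le2M}(1+|k|^2)^{-\alpha}\Big)^{1/2}\le CM^{d/2-\alpha}=CN^{1/2-\gamma+\delta}.$$
Apply Theorem 3 with $\xi_j=N^{-1/2}X_j'$, $\eta_j=\phi_j$ and $\rho=2N^{2\delta-1/2}$. It gives a centred Gaussian $Z'\in H$ with the covariance of $X_1'$, independent of $(\phi_j)$, such that
$$\sup_u\|S'(u)-Z'(u)\|_p\le CN^{-\gamma+3\delta}\log(N+1). \tag{20}$$

*Completing the Gaussian field.* Consider the centred Gaussian law on $H\times H$ with the covariance of $(X_1',X_1'')$. Its first marginal is the law of $Z'$, and the sum of its two components has the law of $\Pi_M\Gamma$. So there is a joint law of $(Z',Z'',\Gamma)$ under which $(Z',Z'')$ has this Gaussian law and $Z'+Z''=\Pi_M\Gamma$.

Using fresh randomness, sample $(Z'',\Gamma)$ from its conditional law given $Z'$. Then $\Gamma$ is independent of $(\phi_j)$. By (19) and Gaussianity, $\sup_u\|Z''(u)\|_p\le C/N$. Finally,
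$$S-\Gamma=(I-\Pi_M)(S-\Gamma)+(S'-Z')+S''-Z'',$$
so (18) and (20) prove the claim. ∎

### 4.2 All layers

Fix $0<\varepsilon<\gamma$. We construct the network together with fields $G_i^{(\ell)}$. For each $\ell$, the fields $G_1^{(\ell)},\dots,G_{n_\ell}^{(\ell)}$ will be independent copies of $G^{(\ell)}$, and they will satisfy
$$\sup_{i,u}\|z_i^{(\ell)}(u)-G_i^{(\ell)}(u)\|_p\le C_pn^{-\gamma+\varepsilon}\qquad\text{for every }p<\infty. \tag{21}$$

For $\ell=1$, take $G_i^{(1)}=z_i^{(1)}$. Suppose the first $\ell$ layers have been constructed, and let $\mathcal G$ be the sigma-field generated by everything so far.

The fields $\phi_j=\sigma(G_j^{(\ell)})$ are i.i.d., and they are $s$-regular by Lemma 6. The associated Gaussian field $\Gamma$ is continuous, as in Lemma 4. Proposition 7 with $N=n_\ell$ provides a conditional law of $((w_j)_j,\Gamma)$ given $(\phi_j)_j$. Each of $(w_j)_j$ and $\Gamma$ is independent of $(\phi_j)_j$. So the two marginals of this conditional law are almost surely $\mu^{\otimes n_\ell}$ and the law of $\Gamma$.

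Given $\mathcal G$, draw independent samples $((w_{ij}^{(\ell+1)})_j,\Gamma_i)$, $i\le n_{\ell+1}$, from this conditional law. The new weights are then i.i.d. with law $\mu$ and independent of $\mathcal G$, as the model requires. The fields $\Gamma_i$ are i.i.d. copies of $\Gamma$. Draw fresh biases and put
$$G_i^{(\ell+1)}=b_i^{(\ell+1)}+\sqrt{C_W}\,\Gamma_i.$$
These are independent copies of $G^{(\ell+1)}$, and
$$\frac{z_i^{(\ell+1)}-G_i^{(\ell+1)}}{\sqrt{C_W}}=\frac1{\sqrt{n_\ell}}\sum_jw_{ij}^{(\ell+1)}\big(\sigma(z_j^{(\ell)})-\sigma(G_j^{(\ell)})\big)+\Big(\frac1{\sqrt{n_\ell}}\sum_jw_{ij}^{(\ell+1)}\phi_j-\Gamma_i\Big).$$

At each point $u$, the first term has $L^p$ norm at most $C\max_j\|z_j^{(\ell)}(u)-G_j^{(\ell)}(u)\|_{2p}$. This follows from (4), (15), Hölder's inequality and Lemma 4. Proposition 7 bounds the second term. This proves (21) for $\ell+1$.

### 4.3 The supremum norm

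Averaging over a ball of radius $1/n$ shows that every $f\in C^{1/2}(\mathbb T^d)$ satisfies
$$\|f\|_\infty\le C\big(n^{d/q}\|f\|_{L^q}+n^{-1/2}\|f\|_{C^{1/2}}\big).$$
Apply this to $f=z_i^{(L+1)}-G_i^{(L+1)}$ with $q\ge\max(p,d/\varepsilon)$. By (21) and Lemma 4,
$$\big\|\,\|z_i^{(L+1)}-G_i^{(L+1)}\|_\infty\big\|_p\le Cn^{-\gamma+2\varepsilon}.$$

Composition with $\Phi$ embeds $C(\Phi(\mathbb T^d))$ isometrically as a closed subspace of $C(\mathbb T^d)$, and this subspace carries the laws of both fields. So we have a coupling of fields on $\Phi(\mathbb T^d)\supset T$. Since $\varepsilon$ is arbitrary, the bound on $\mathcal W_p$ follows.

Markov's inequality gives $\pi\le\mathcal W_p^{p/(p+1)}$. Taking $p$ large gives the bound on $\pi$.

Finally, suppose that $\sigma$ satisfies every $(A_r)$ and that $T$ is a ball. Use the map (1), which has a smooth inverse branch near $T$, and take $s\ge d/2$. By Lemmas 4 and 6, every $C^K(T)$ norm of the difference has uniformly bounded moments. The interpolation inequality
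$$\|f\|_{C^k}\le C\|f\|_\infty^{1-k/K}\|f\|_{C^K}^{k/K},$$
with $K$ large, together with Hölder's inequality, gives the last assertion. ∎

## 5. Proof of Theorem 2

It suffices to consider $z=z_1^{(L+1)}$ and $G=G^{(L+1)}$, now as fields on $\mathbb R^{n_0}$.

By Strassen's theorem, there is a coupling in which their distance exceeds $2\pi$ with probability at most $2\pi$, where $\pi$ is the Lévy–Prokhorov distance. Lemma 4 and Hölder's inequality then give $\mathcal W_1\le C_q\pi^{1-1/q}$ for every $q>1$. So it is enough to bound $\mathcal W_1$ from below.

We use the following form of Hölder's inequality. If $D,Y\ge0$ have uniformly bounded moments of all orders, then
$$\mathbb E[DY]\le(\mathbb ED)^{1-1/q}(\mathbb E[DY^q])^{1/q}\le C_q(\mathbb ED)^{1-1/q}. \tag{22}$$

### 5.1 Part (b)

Conditioning on layer $L$ gives
$$\mathbb Ez(x)^3=C_W^{3/2}n_L^{-1/2}\Big(\int t^3d\mu\Big)\,\mathbb E\,\sigma(z_1^{(L)}(x))^3.$$
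By (21), the last factor converges to a nonzero limit as $n\to\infty$. On the other hand, $\mathbb EG(x)^3=0$. Apply (22) with $D=|z(x)-G(x)|$ and $Y=2z(x)^2+2G(x)^2$. For large $n$ and every coupling, this gives $cn_L^{-1/2}\le C_q(\mathbb ED)^{1-1/q}$. Now take $q$ large. ∎

### 5.2 Part (a)

Hypothesis $(A_s)$ holds for ReLU because $C_b>0$. It holds for (2) by termwise differentiation.

We construct a high-frequency test function that correlates with the network but has only $O(n_1)$ parameters. Because it has so few parameters, no coupling can make the Gaussian field correlate with it equally well.

Let $(\omega,b)$ be the weight vector and bias of a first-layer neuron. Choose $r_0>0$ with $\mathbb P(|\omega|\ge r_0)>0$.

**Lemma 8.** *For every sufficiently large $k=2^j$ there is a function $\vartheta_k:\mathbb R\to\mathbb R$ with $|\vartheta_k|+|\vartheta_k'|\le Ck^{3/2}$, such that $\psi(x)=\mathbf 1_{\{|\omega|\ge r_0\}}\vartheta_k(\omega\cdot x+b)$ has the following properties.*

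1. $\|\psi\|_{L^2(\mathsf B)}\le C$.
2. $\mathbb E[\sigma(\omega\cdot x+b)\psi(x)]\ge ck^{-s}(\log k)^{-2}$ *for all $x\in\mathsf B$.*
3. $\mathbb E\big(\int f\psi\big)^2\le C_\alpha k^{-d-2\alpha}\|f\|_{H^\alpha(\mathbb R^d)}^2$ *for $\alpha>0$ and all deterministic real $f$ supported in $\mathsf B$.*

*Proof.* Since $\omega$ has a bounded density, for $\tau\ne0$ we have
$$\mathbb E\big[\mathbf 1_{\{|\omega|\ge r_0\}}|\hat f(\tau\omega)|^2\big]\le C|\tau|^{-d}\int_{|v|\ge r_0|\tau|}|\hat f(v)|^2dv\le C|\tau|^{-d-2\alpha}\|f\|_{H^\alpha}^2. \tag{23}$$

*The activation (2).* Take $\vartheta_k(t)=\cos kt$. Property 1 is clear. Property 3 follows from (23), because $|\int f(x)\cos(k(\omega\cdot x+b))\,dx|\le|\hat f(k\omega)|$.

For property 2, expand the products of cosines. Every nonzero frequency that occurs has size at least $k/2$. Since $b$ is a non-degenerate Gaussian,
$$\mathbb E_b[\sigma(a+b)\cos(k(a+b))]=\tfrac12j^{-2}k^{-s}+O\big((1+|a|)e^{-ck^2}\big).$$
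Put $a=\omega\cdot x$ and integrate over $\{|\omega|\ge r_0\}$.

*ReLU.* Choose a real even Schwartz function $\zeta$ with $\zeta(0)=1$ and with $\hat\zeta$ supported in $\{1\le|\tau|\le2\}$. Take $\vartheta_k(t)=k^{1/2}\zeta''(kt)$. Property 1 holds because
$$\int_{\mathsf B}\vartheta_k(\omega\cdot x+b)^2\,dx\le C|\omega|^{-1}\|\zeta''\|_{L^2(\mathbb R)}^2.$$

Let $\mathfrak p$ be the density of $b$. Since $\int_0^\infty v\zeta''(v)\,dv=\zeta(0)=1$, we have, uniformly in $a$,
$$\mathbb E_b[(a+b)_+\vartheta_k(a+b)]=k^{-3/2}\int_0^\infty v\zeta''(v)\,\mathfrak p(v/k-a)\,dv=k^{-3/2}\big(\mathfrak p(a)+O(1/k)\big).$$
Property 2 follows, because $\mathbb E[\mathbf 1_{\{|\omega|\ge r_0\}}\mathfrak p(\omega\cdot x)]$ is bounded away from zero on $\mathsf B$.

The function $b\mapsto\int f(x)\vartheta_k(\omega\cdot x+b)\,dx$ has Fourier transform $\hat\vartheta_k(\tau)\hat f(-\tau\omega)$. Since $\mathfrak p$ is bounded, Plancherel's theorem gives
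$$\mathbb E_b\Big(\int f(x)\vartheta_k(\omega\cdot x+b)\,dx\Big)^2\le\frac Ck\int_{k\le|\tau|\le2k}|\hat f(\tau\omega)|^2d\tau.$$
With (23), this proves property 3. ∎

Write $N=n_1$ and fix $0<\delta<1$. Let $k$ be the power of $2$ with
$$N^{(1+\delta)/d}\le k<2N^{(1+\delta)/d}.$$
In particular $k\le2N^2$. Fix a nonzero smooth function $\chi\ge0$ supported in $\mathsf B$, and put $\langle f,g\rangle_\chi=\int\chi fg$.

Take any coupling of $z$ and $G$. Extend it to all the network parameters by sampling them from their conditional law given $z$.

**Step 1: the test function.** Let $\psi_j$ be the function of Lemma 8 for the $j$-th first-layer neuron $(\omega_j,b_j)$. Define
$$y^{(1)}=(\psi_j)_{j\le N},\qquad y^{(\ell+1)}=W^{(\ell+1)}y^{(\ell)},\qquad y=y_1^{(L+1)}=\sum_{j=1}^Nc_j\psi_j.$$
The vector $(c_j)$ is the first row of $W^{(L+1)}\cdots W^{(2)}$. It is independent of the first layer, and
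$$\mathbb E[c_ic_j]=\mathbf 1_{\{i=j\}}\,C_W^L/N. \tag{24}$$
By (4) and property 1, all moments of $\|y\|_{L^2(\mathsf B)}$ are bounded uniformly in $k$ and the widths.

**Step 2: the network correlates with $y$.** At each $x$ and for $1\le\ell\le L$,
$$\mathbb E[z_1^{(\ell+1)}y_1^{(\ell+1)}]=C_W\,\mathbb E[\sigma(z_1^{(\ell)})y_1^{(\ell)}].$$
For $\ell\ge2$, the pair $(z_1^{(\ell)},y_1^{(\ell)})$ has a symmetric law. To see this, change the signs of $b_1^{(\ell)}$ and of the first row of $W^{(\ell)}$.

The odd part of $\sigma$ is $\nu t$, with $\nu=\frac12$ for ReLU and $\nu=1$ for (2). Hence
$$\mathbb E[\sigma(z_1^{(\ell)})y_1^{(\ell)}]=\nu\,\mathbb E[z_1^{(\ell)}y_1^{(\ell)}]\qquad(\ell\ge2).$$
Iterating and using property 2, we obtain
$$\mathbb E\langle z,y\rangle_\chi=C_W^L\nu^{L-1}\,\mathbb E\langle\sigma(z_1^{(1)}),\psi_1\rangle_\chi\ge ck^{-s}(\log k)^{-2}. \tag{25}$$

**Step 3: the Gaussian field does not.** For deterministic $v\in L^2(\mathsf B)$, let $Q(v)$ be the standard deviation of the Gaussian variable $\langle G,v\rangle_\chi$. Then $Q$ is a Hilbertian seminorm, and $Q(v)\le C\|v\|_{L^2(\mathsf B)}$.

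Put $\alpha=s-\delta/8$. Lemma 6, applied with the map (1), gives $\mathbb E\|\chi G\|_{H^\alpha(\mathbb R^d)}^2<\infty$. By (24), property 3 and Fubini's theorem,
$$\mathbb EQ(y)^2=C_W^L\,\mathbb EQ(\psi_1)^2\le Ck^{-d-2\alpha}. \tag{26}$$

Next we discretize $y$. It is determined by $N(d+2)$ real numbers: the coefficients $c_j\mathbf 1_{\{|\omega_j|\ge r_0\}}$, the coordinates of the $\omega_j$, and the $b_j$. If all of them have absolute value at most $N^K$, round them to the grid $N^{-K'}\mathbb Z$ and call the resulting function $\tilde y$. Otherwise put $\tilde y=0$.

By Chebyshev's inequality, the second case has probability at most $CN^{1-2K}$. In the first case, the bound $|\vartheta_k|+|\vartheta_k'|\le CN^3$ gives $|y-\tilde y|\le CN^{K+4-K'}$ on $\mathsf B$. The norm $\|y\|_{L^2(\mathsf B)}$ has a bounded fourth moment. So we can choose constants $K$ and then $K'$ such that
$$\mathbb E\|y-\tilde y\|_{L^2(\mathsf B)}^2\le Ck^{-d-2s}. \tag{27}$$

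The function $\tilde y$ takes values in a deterministic finite set $\mathcal V$ with $\log|\mathcal V|\le CN\log N$. Put
$$\Xi=\max_{v\in\mathcal V,\ Q(v)>0}\frac{|\langle G,v\rangle_\chi|}{Q(v)}.$$
This is a maximum of absolute values of standard Gaussians, so $\mathbb E\Xi^2\le CN\log N$.

Whatever the coupling, $|\langle G,\tilde y\rangle_\chi|\le\Xi\,Q(\tilde y)$ almost surely. Cauchy–Schwarz, (26) and (27) therefore give
$$|\mathbb E\langle G,y\rangle_\chi|\le C\sqrt{N\log N}\,k^{-d/2-\alpha}\le C\sqrt{\log N}\,N^{-\delta/4}k^{-s}. \tag{28}$$
The last step uses $k^d\ge N^{1+\delta}$ and $k^{\delta/8}\le CN^{\delta/4}$.

**Step 4: conclusion.** For large $N$, the bound (28) is less than half of the bound (25). With $D=\|z-G\|_{L^2(\mathsf B)}$, inequality (22) gives
$$ck^{-s}(\log k)^{-2}\le\mathbb E\langle z-G,y\rangle_\chi\le C\,\mathbb E\big[D\,\|y\|_{L^2(\mathsf B)}\big]\le C_q(\mathbb ED)^{1-1/q}.$$
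The constants depend on neither the coupling nor the widths. Recall that $k<2N^{(1+\delta)/d}$. Taking $\delta$ small and $q$ large gives $\mathbb ED\ge N^{-s/d-\varepsilon/2}$ for all large $N$. This proves the bound in $L^2(\mathsf B)$. The bound in the supremum norm follows, since $D\le C\sup_T|z-G|$. ∎
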